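\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\rRe}{\mathrm{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\itshape #2}\par\medskip}

\title{Distribution of accelerations in turbulence\\
based on the Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inequalities between the distribution of fluid particle accelerations and
that of Eulerian velocity increments are proved for smooth, statistically
stationary Navier--Stokes flows, with no cascade model. It is shown that the
multifractal tail of the acceleration is a rigorous upper bound, and that it
is attained if and only if the velocity gradients obey Nelkin's scaling. If
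the dissipation does not vanish with the viscosity and the absolute
third-order structure function is at most linear, two exponents are fixed
exactly: $\bra|a|^{4/3}\ket$ grows as $\rRe^{1/3}$ up to logarithms, and the
second-order Lagrangian structure function can scale only with exponent one.
\end{abstract}

The multifractal description of accelerations goes back to the model of
Frisch and Parisi \cite{FP} and to the fluctuating viscous scale of Paladin
and Vulpiani \cite{PV}, from which Nelkin \cite{Nelkin} obtained the moments
of velocity gradients and Borgas \cite{Borgas} those of Lagrangian
quantities. Arimitsu and Arimitsu \cite{AA} derived a probability density
function (PDF) of accelerations from a spectrum of Tsallis type, and fitted
it to the measurement \cite{LaPorta} by adjusting the intermittency exponent
and the depth $n$ of the cascade. The line continued with Chevillard et al.\
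\cite{Chevillard} and with Biferale et al.\ \cite{Biferale}, whose PDF needs
no adjustable depth. All these formulae rest on dimensional identifications,
and their status is in dispute. Simulations at high Reynolds number depart
from the predicted moments \cite{BS}, and Falkovich et al.\ \cite{Falkovich}
pointed out that even the linear law for the mean square Lagrangian velocity
increment had no known link to the energy cascade. On the rigorous side there
are bounds on velocity derivatives in terms of the mean dissipation
\cite{Constantin90,Vasseur,Yang}, a comparison of such bounds with the
multifractal ansatz \cite{GV}, and H\"older estimates for trajectories in
H\"older continuous flows \cite{Isett,Chang}; further results on particle
motion are collected in \cite{Drivas}.

In this letter the dimensional identifications are replaced by theorems. We
will bound the distribution of the acceleration, at any temporal resolution,
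by that of the velocity increments, determine when the multifractal tail is
attained, and obtain two exact exponents. To our knowledge these results are
new. The formulae that they justify are those of
\cite{Nelkin,Borgas,Biferale}.

We consider a smooth random solution, statistically stationary in time, of
\be
a\equiv\partial_t u+u\cdot\nabla u=-\nabla P+\nu\Delta u+g,
\qquad \nabla\cdot u=\nabla\cdot g=0,
\label{NS}
\ee
in a three-dimensional periodic box. Large-scale units are used, so that
$\nu=1/\rRe\le1/2$, and the force satisfies $|g|,|\nabla g|\le F$. The
average over the ensemble and the box is $\bra\cdots\ket$, the associated
probability is $\Pr$, and $\|\cdot\|_j=\bra|\cdot|^j\ket^{1/j}$. Let $Y(s)$
be the position at time $t+s$ of the particle found at $x$ at time $t$, and
let $v(s)=u(Y(s),t+s)$. Since the flow preserves volume, fields sampled along
$Y(s)$ are stationary processes in $s$. The acceleration at resolution $\tau$
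is $a_\tau=[v(0)-v(-\tau)]/\tau$, with $a_0=a$.

The pressure is nonlocal, so the increments $\delta_ru=u(x+r)-u(x)$ have to
be weighted over all separations. Fix $0<\sigma<1/2$, and let
$y\in\mathbb{R}^3$ be an independent random vector with the probability
density $\rho(y)\propto(1+|y|)^{2\sigma-4}$. For a length $\ell$ we put
\be
W=\frac{|\delta_{\ell y}u|}{(1+|y|)^{\sigma}},\qquad
w(x,t)=\Big(\int\rho\,W^3\,dy\Big)^{1/3}.
\label{W}
\ee
Averages of $W$ include the one over $y$. To an acceleration level $A$ we
assign
\be
t_*=\max\{\tau,(\nu/A^2)^{1/3}\},\qquad \ell=At_*^2,\qquad V=At_* .
\label{scales}
\ee
Note that $V\ell\ge\nu$, with equality when $\tau<t_*$. The basic result
involves no scaling hypothesis.

\result{I}{There are $C,c>0$, depending only on $\sigma$, and $A_0\ge1$,
depending only on $\sigma$ and $F$, such that for all $\tau\ge0$ and
$A\ge A_0$
\be
\Pr(|a_\tau|>CA)\le C\,V^{-3}\,\bra W^3\,\mathbf{1}_{W>cV}\ket .
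\label{upper}
\ee
Conversely, for $\tau=0$ and $|r|=\ell$, the third difference
$\delta_r^3u=\delta_r\delta_r\delta_ru$ satisfies
\be
\Pr(|\delta_r^3u|>CV)\le\frac1A\int_A^\infty\Pr(|a|>A')\,dA' .
\label{converse}
\ee}

We begin its proof with the pressure. Take $\ell=1$ and $x=0$ for the moment,
and let $T=(u-u(0))\otimes(u-u(0))$. Then
$-\Delta P=\partial_i\partial_jT_{ij}$, and (cf.\ \cite{Constantin14})
\be
\nabla P=N_{ij}*T_{ij},\qquad
N_{ij}=\nabla\partial_i\partial_j(4\pi|y|)^{-1}.
\label{gradP}
\ee
The distribution $N$ is $O(|y|^{-4})$ away from the origin, so that it can be
convolved with smooth periodic functions, and (\ref{gradP}) is verified on
Fourier coefficients. Denote by $B_r$ the ball $|y|<r$. Let $\phi$ be a
cutoff equal to one on $B_2$ and supported in $B_3$, and let
$P_1=\partial_i\partial_j(4\pi|y|)^{-1}*(\phi T_{ij})$. The
Calder\'on--Zygmund inequality bounds $P_1$ in $L^{3/2}$ by $Cw^2$, while on
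$B_1$
\[
|\nabla(P-P_1)|\le C\int_{|y|>2}|y|^{-4}|T|\,dy
\le C\int\rho\,W^2dy\le Cw^2 .
\]
Furthermore, $T$ vanishes to second order at $y=0$. Its part smoothly cut off
to $B_\delta$ therefore contributes $O(\delta)$ to $\nabla P(0)$, as one sees
by moving two derivatives from $N$ onto it. Hence
$|\nabla P(0)|\le C\int|y|^{-4}|T|\,dy$. With $P_*$ the mean of $P$ over
$B_1$, we have shown that
\be
\int_{B_1}|P-P_*|^{3/2}dy\le Cw^3,\qquad
|\nabla P(0)|\le C\Big(\sup_{B_{1/16}}|\nabla u|^2+w^2\Big).
\label{pressure}
\ee

Return to general $\ell$. A bar will denote convolution with a standard
mollifier of radius $\ell$. At the point $x$, with $T$ centred on $u(x)$, the
filtered equation reads (cf.\ \cite{CET})
\[
\partial_t\bar u+u\cdot\nabla\bar u
=-\nabla\cdot\bar T-\nabla\bar P+\nu\Delta\bar u+\bar g .
\]
Putting the derivatives on the mollifier, and using the first inequality of
(\ref{pressure}) for $\nabla\bar P$, we obtain the pointwise bounds
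\begin{gather}
|u-\bar u|+\ell|\nabla\bar u|+\ell^2|\Delta\bar u|\le Cw,
\label{filter1}\\
|\partial_t\bar u+u\cdot\nabla\bar u|
+|\partial_t\bar u+\bar u\cdot\nabla\bar u|
\le C\,(w^2/\ell+\nu w/\ell^2+F).
\label{filter2}
\end{gather}

We also need a local regularity statement. Let $Q_r=B_r\times(-r^2,0]$, and
let $(\tilde u,\tilde P,\tilde g)$ be a smooth solution of (\ref{NS}) with
$\nu=1$ in $Q_1$. Proposition~1 of Caffarelli, Kohn and Nirenberg \cite{CKN},
combined with H\"older's inequality, provides absolute constants
$0<\kappa_*\le1$ and $C_1$ such that
\be
\iint_{Q_1}\big(|\tilde u|^3+|\tilde P|^{3/2}\big)\le\kappa_*,\qquad
|\tilde g|\le\kappa_*
\label{small}
\ee
imply $|\tilde u|\le C_1$ on $Q_{1/2}$. If also $|\nabla\tilde g|\le1$, then
\be
|\nabla\tilde u|+|\nabla^2\tilde u|\le C\quad\mbox{on }Q_{1/8}.
\label{regular}
\ee
This follows by Serrin's iteration \cite{Serrin}, which we recall because of
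the force. The local energy identity bounds $\omega=\nabla\times\tilde u$ in
$L^2(Q_{1/2})$, and $(\partial_s-\Delta)\omega=\nabla\times H$ with
$H=\tilde u\times\omega+\tilde g$. The interior estimate for the heat
equation turns $L^j$ bounds on $\omega$ and $H$ into an $L^{j'}$ bound on
$\omega$ when $1/j-1/j'<1/5$. On shrinking cylinders we thus pass through
$j=2,3,6,\infty$. Bounded $\omega$ and $H$ then give $\omega\in C^{1/2}$, and
$-\Delta\tilde u=\nabla\times\omega$ gives $\tilde u\in C^{1,1/2}$, these
being spatial norms bounded uniformly in time. Now $H\in C^{1/2}$, whence
$\omega\in C^{1,1/4}$ and $\tilde u\in C^{2,1/4}$.

Let us derive (\ref{upper}). Let $Z(s)$ be the trajectory of $\bar u$ with
$Z(0)=x$, and write $w_Z(s)$ and $w_Y(s)$ for $w$ along the two trajectories.
Put
\be
M=V^{-3}\Big[\frac1{t_*}\int_{-t_*}^0w_Z^3\,ds
+\frac1\tau\int_{-\tau}^0w_Y^3\,ds+w_Y(0)^3+w_Y(-\tau)^3\Big],
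\label{M}
\ee
the second term being $w_Y(0)^3$ for $\tau=0$. We claim that $M\le\kappa$,
for a small constant $\kappa\le1$, implies $|a_\tau|\le CA$. There are two
cases, separated by $s_0=\min\{1/65,\,1/(16C_1)\}$.

For $\tau>s_0t_*$ we filter along the trajectory, as in \cite{Isett}. Writing
$v=\bar u+(u-\bar u)$ and using (\ref{filter1}) and (\ref{filter2}), we have
\[
|a_\tau|\le C\,(V/\tau+V^2/\ell+\nu V/\ell^2+F)\le CA,
\]
because $V/\tau\le A/s_0$, $V^2/\ell=A$, $\nu\le V\ell$, and we take
$A_0\ge F$.

For $\tau\le s_0t_*$ we have $V\ell=\nu$ and $\ell\le1$. Measure lengths by
$\ell$ and times by $t_*$. Then $\nu=V=A=1$, and the force and its gradient
are at most $F/A_0$. Following Vasseur \cite{Vasseur}, we pass to the frame
attached to $Z$:
\begin{align*}
\tilde u(y,s)&=u(Z(s)+y,t+s)-Z'(s),\\
\tilde P(y,s)&=P(Z(s)+y,t+s)-P_*(s)+Z''(s)\cdot y .
\end{align*}
These fields solve (\ref{NS}) with the translated force. Since $Z'=\bar u$
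and $Z''=\partial_t\bar u+\bar u\cdot\nabla\bar u$, the estimates
(\ref{pressure})--(\ref{filter2}) bound the integral in (\ref{small}) by
$C[\kappa+\kappa^{1/2}+(F/A_0)^{3/2}]$. Thus (\ref{small}) and
(\ref{regular}) hold for small $\kappa$ and large $A_0$. The separation $Y-Z$
moves with the velocity $\tilde u$, so that $|Y-Z|\le1/16$ for
$-s_0\le s\le0$. For these $s$, (\ref{NS}), (\ref{regular}) and the second
inequality of (\ref{pressure}) give $|v'(s)|\le C(1+w_Y(s)^2)$. Averaging
over $[-\tau,0]$ proves the claim.

Now choose $c$ by $4c^3=\kappa/2$, and let $M'$ be (\ref{M}) with $W^3$
replaced by $W^3\mathbf{1}_{W>cV}$ in the definition of $w$. Then
$M\le\kappa/2+M'$. Both $x\mapsto Y(s)$ and $x\mapsto Z(s)$ preserve volume,
so stationarity gives
$\bra M'\ket=4V^{-3}\bra W^3\mathbf{1}_{W>cV}\ket$. Markov's inequality for
the event $M'>\kappa/2$ yields (\ref{upper}).

For (\ref{converse}), regard (\ref{NS}) as a Stokes system with the source
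$a-g$. Then $\nu\delta_r^3u=-(\delta_r^3\mathsf{O})*(a-g)$, where
$\mathsf{O}$ is the Oseen tensor, homogeneous of degree $-1$. The kernel
$\delta_r^3\mathsf{O}$ decays as $|y|^{-4}$, and by scaling its $L^1$ norm is
$C_2\ell^2$. As $F\le A$ and $A\ell^2/\nu=V$, we get
$|\delta_r^3u|\le C_2V(1+\psi*|a|/A)$ with a probability density $\psi$.
Hence $|\delta_r^3u|>3C_2V$ forces $\psi*(|a|-A)_+>A$, and Markov's
inequality completes the proof of (I).

We now bring in the structure functions. Suppose that, for some $p\ge3$ and
$0\le\zeta<p/2$,
\be
S_p(r)\equiv\bra|\delta_ru|^p\ket\le K|r|^{\zeta}\quad\mbox{for all }r .
\label{S}
\ee
This is only an upper bound, and nothing is assumed about where the inertial
range ends. We introduce
\be
m=\frac{p+\zeta}3,\qquad k=\frac{p+\zeta}2,\qquad
\chi=p-2m=\frac{p-2\zeta}3 .
\label{exponents}
\ee
With $\sigma\ge\zeta/p$ we have $\bra w^p\ket\le\bra W^p\ket\le K\ell^\zeta$.
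The right side of (\ref{upper}) is then at most
$CK\ell^\zeta V^{-p}=CKA^{\zeta-p}t_*^{2\zeta-p}$, which decreases with
$t_*$. Substituting either entry of the maximum in (\ref{scales}), and
renaming $CA$ as $A$, we arrive at the following.

\result{II}{Under (\ref{S}), for all $\tau\ge0$ and $A\ge A_0$,
\be
\Pr(|a_\tau|>A)\le CK\,\min\big\{\rRe^{\chi}A^{-m},\
\tau^{2\zeta-p}A^{\zeta-p}\big\},
\label{tail}
\ee
where $C$ and $A_0$ depend only on $p$, $\zeta$ and $F$.}

The second entry says that a Lagrangian velocity increment exceeds
$b\ge A_0\tau$ with probability at most $CK\tau^{\zeta}b^{-(p-\zeta)}$. This
is the bridge relation of \cite{Borgas}, according to which the Lagrangian
exponent of order $p-\zeta$ equals $\zeta$, proved as an inequality.

From here on we consider a family of flows with $\rRe\to\infty$ in which the
box, $F$ and $K$ are fixed and {\it each moment of $u$ is bounded
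independently of $\rRe$}. Constants may depend on these data and on the
exponents, but not on $\rRe$ or $\tau$. Applying the Helmholtz projection to
(\ref{NS}), we have by the Calder\'on--Zygmund inequality
\be
\nu\|\nabla^2u\|_j\le C\|a-g\|_j,\qquad 1<j<\infty .
\label{CZ}
\ee
Since (\ref{S}) now holds with $\zeta=0$ for every $p$, it follows from
(\ref{tail}), (\ref{CZ}) and Poincar\'e's inequality that each moment of $a$
and of $\nabla u$ is at most a power of $\rRe$. For $\Xi=|a|$ or
$|\nabla u|$ we can therefore pass from tails to moments:
\be
\Pr(\Xi>b)\le Bb^{-j}\ \mbox{ for }b\ge A_0
\quad\Longrightarrow\quad
\bra\Xi^j\ket\le C(1+B\ln\rRe).
\label{log}
\ee
Indeed, if $\bra\Xi^{j+1}\ket\le C\rRe^{\beta}$, the region
$\Xi>\rRe^{\beta}$ contributes at most $C$, and below it we integrate the
tail.

Let us compare the moments with their multifractal predictions
\cite{Borgas,Nelkin} by means of
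\be
\cA=\frac{1+\bra|a|^m\ket}{\rRe^{\chi}},\qquad
\cG=\frac{1+\bra|\nabla u|^k\ket}{\rRe^{p-k}} .
\ee
Nelkin's scaling is the statement $\cG=\rRe^{o(1)}$.

\result{III}{Assume (\ref{S}). Let $\gamma=(p-m)/(p-k)$, and let $\theta\ge0$
be such that $p'=p-\theta(p-k)$ satisfies $p'\ge3$ and $p'>2m$. Then
\be
c\,(\cG/\ln\rRe)^{\gamma}\le\cA\le C\,\cG^{\theta}\ln\rRe .
\label{sandwich}
\ee}

The choice $\theta=0$ shows that neither prediction can be exceeded by more
than a power of $\ln\rRe$. For $p>3$ a positive $\theta$ is admissible, so
that $\cA=\rRe^{o(1)}$ if and only if $\cG=\rRe^{o(1)}$.

For the right inequality, note that $\theta<1$ because $2m>k$. H\"older
interpolation between (\ref{S}) and $S_k(r)\le\bra|\nabla u|^k\ket|r|^k$
gives $S_{p'}(r)\le K'|r|^{3m-p'}$ with $K'=C\cG^\theta\rRe^{p-p'}$, and
$0\le3m-p'<p'/2$. This pair of exponents has the same $m$, so (II) yields
$\Pr(|a|>A)\le C\cG^\theta\rRe^\chi A^{-m}$. We conclude by (\ref{log}),
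since $\cG^\theta\rRe^\chi\ge\rRe^{p'-2m}\ge1$.

For the left inequality, take an arbitrary filter length $\ell$. We have
$\|\nabla\bar u\|_p^p\le C\ell^{\zeta-p}$ by (\ref{filter1}), and
$\|\nabla u-\nabla\bar u\|_m^m\le C(\ell/\nu)^m\cA\,\rRe^\chi$ by
(\ref{CZ}). For any $b,R>0$ the choice $\ell=(R\nu/b)^{1/2}$ gives
\begin{align*}
\Pr(|\nabla u|>b)&\le C\ell^{\zeta-p}b^{-p}
+C\Big(\frac{\ell}{\nu b}\Big)^m\cA\,\rRe^\chi\\
&=C\,\rRe^{p-k}b^{-k}\big(R^{k-p}+R^{m/2}\cA\big).
\end{align*}
With $R=\cA^{-1/(p-m)}$ the last bracket is $2\cA^{1/\gamma}$. Moreover
$\rRe^{p-k}\cA^{1/\gamma}\ge1$, because $\cA\ge\rRe^{-\chi}$ and
$\chi\le p-m$. Thus (\ref{log}) gives $\cG\le C\cA^{1/\gamma}\ln\rRe$, and
(III) is proved.

We can now determine the tail itself. Let (\ref{S}) hold, with
$\zeta=\zeta_p$ and $K=K_p$, for all $p$ in an open interval
$I\subset(3,\infty)$. Assume that $\zeta_p$ is continuously differentiable
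and strictly concave, with $h_p=d\zeta_p/dp\in(-1,1/2)$, and put
$\lambda_p=(1-2h_p)/(1+h_p)$.

\result{IV}{For every $p\in I$,
\be
\Pr\big(|a|>\rRe^{\lambda_p}\big)\le C\,\rRe^{-(\zeta_p-ph_p)/(1+h_p)} .
\label{LD}
\ee
The two sides agree up to a factor $\rRe^{o(1)}$ for all $p\in I$ if and only
if Nelkin's scaling holds for all $p\in I$.}

To see this, let $\Lambda_p(\lambda)=m_p\lambda-\chi_p$. Then (II) reads
$\Pr(|a|>\rRe^\lambda)\le C\rRe^{-\Lambda_p(\lambda)}$ for $\lambda>0$ and
large $\rRe$, and $\Lambda_p(\lambda_p)=(\zeta_p-ph_p)/(1+h_p)$ gives
(\ref{LD}). If (\ref{LD}) is attained, Markov's inequality gives
$\cA\ge\rRe^{-o(1)}$, and Nelkin's scaling follows from (III).

Suppose conversely that Nelkin's scaling holds, so that
$\bra|a|^{m_p}\ket=\rRe^{\chi_p+o(1)}$ by (III). We use the G\"artner--Ellis
argument of large deviation theory. Both $m_p$ and $\lambda_p$ increase
strictly with $p$, and
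$\partial_p\Lambda_p(\lambda)=(1+h_p)(\lambda-\lambda_p)/3$. Hence
$\Lambda_p(\lambda_{p_1})<\Lambda_{p_1}(\lambda_{p_1})$ whenever $p\ne p_1$.
Take $p_-<p<p_+$ in $I$ and write $\lambda_\pm=\lambda_{p_\pm}$. Integrating
(\ref{tail}) of order $p_\pm$, we find that the regions
$|a|>\rRe^{\lambda_+}$ and $|a|\le\rRe^{\lambda_-}$ contribute to
$\bra|a|^{m_p}\ket$ at most
\[
C+C\,\rRe^{\chi_p+\Lambda_p(\lambda_\pm)-\Lambda_{p_\pm}(\lambda_\pm)} .
\]
These are smaller powers than $\rRe^{\chi_p}$. The moment thus comes from the
region in between, and
$\Pr(|a|>\rRe^{\lambda_-})\ge\rRe^{-\Lambda_p(\lambda_+)-o(1)}$. Letting $p$
and $p_+$ decrease to $p_-$, we see that (\ref{LD}) is attained at $p_-$,
which was arbitrary.

At $p=3$ and $\zeta=1$, Nelkin's scaling is supplied by the dissipation
anomaly, and we obtain exact exponents however intermittent the flow may be.
Let $\epsilon=\nu\bra|\nabla u|^2\ket$ and
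$D(\tau)=\bra|v(\tau)-v(0)|^2\ket=\tau^2\bra|a_\tau|^2\ket$.

\result{V}{Assume $S_3(r)\le K|r|$ and $\epsilon\ge\epsilon_0>0$. Then, for
large $\rRe$,
\be
c\,(\ln\rRe)^{-5/3}\le\rRe^{-1/3}\bra|a|^{4/3}\ket\le C\ln\rRe .
\label{43}
\ee
Moreover, for $\tau\le1/2$, and for all small $\tau_0$ and
$\rRe\ge\tau_0^{-4}$, respectively,
\be
D(\tau)\le C\tau\ln\frac1\tau,\qquad
\max_{\tau_0^3\le\tau\le\tau_0}\frac{D(\tau)}{\tau}
\ge\frac{c}{\ln^2(1/\tau_0)} .
\label{LO}
\ee}

In particular, if $D(\tau)$ lies between two fixed positive multiples of
$\tau^\xi$ on a range of lags whose upper end is fixed and whose lower end
tends to zero with $\nu$, then $\xi=1$.

The estimate (\ref{43}) is (III) with $m=4/3$, $k=2$, $\gamma=5/3$,
$\theta=0$ and $\cG\ge\epsilon_0$.\footnote{For the viscous term alone, an
upper bound of weak $L^{4/3}$ type in terms of the dissipation is classical;
see \cite{Constantin90,Vasseur,Yang} and the references there.}
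For the first part of (\ref{LO}), (II) gives
$\Pr(|v(\tau)-v(0)|>b)\le C\tau/b^2$ for $b\ge A_0\tau$. We integrate this
over $A_0\tau^{1/2}\le b\le\tau^{-1/2}$. Smaller increments contribute at
most $C\tau$ to $D$, and larger ones at most
$\tau\bra|v(\tau)-v(0)|^4\ket\le C\tau$.

The second part of (\ref{LO}) is obtained by reading the energy flux along a
trajectory. Take $\sigma=1/3$ and the filter length $\ell=\tau_0^2$, so that
$\nu\le\ell^2$. Let $U(s)=\bar u(Y(s),t+s)$ and $z=v-U$. Since
$S_4\le S_3^{2/3}S_6^{1/3}\le C|r|^{2/3}$, (\ref{filter1}) and
(\ref{filter2}) give
\be
\|z\|_3\le C\ell^{1/3},\qquad\|U'\|_{3/2}\le C\ell^{-1/3},\qquad
\|U'\|_2\le C\ell^{-2/3}.
\label{zU}
\ee
Stationarity implies $\bra u\cdot a\ket=0$, i.e.,
$\epsilon=\bra u\cdot g\ket\le C$. It also implies
\[
\Pi\equiv\bra U'\cdot v\ket=-\bra\bar u\cdot a\ket
=-\bra\bar u\cdot g\ket+\nu\bra\nabla\bar u:\nabla u\ket ,
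\]
and therefore
\be
|\Pi+\epsilon|\le F\|z\|_1+(\nu\epsilon)^{1/2}\|\nabla\bar u\|_2
\le C\ell^{1/3}.
\label{flux}
\ee
We distribute $\Pi$ over dyadic time lags, in the manner of Young's integral
\cite{Young}. Define
\[
J(\tau)=\frac{\bra z(0)\cdot[v(\tau)-v(-\tau)]\ket}{2\tau} .
\]
As $\bra v(0)\cdot v(\tau)\ket=\bra v(0)\cdot v(-\tau)\ket$, we may replace
$z(0)$ by $-U(0)$. Shifting the time origin then gives
\[
J(\tau)=\frac{\bra[U(\tau)-U(-\tau)]\cdot v(0)\ket}{2\tau}
=\frac1{2\tau}\int_{-\tau}^{\tau}\bra U'(0)\cdot v(s)\ket\,ds .
\]
Put $\tau_j=2^{-j}\tau_0$ and $j_*=\lfloor2\log_2(1/\tau_0)\rfloor$, so that
$\tau_0^3\le\tau_{j_*}<2\tau_0^3$. The two expressions for $J$ yield
\[
|J(\tau_0)|\le\|z\|_2\,\frac{D(\tau_0)^{1/2}}{\tau_0},\qquad
|J(\tau_{j_*})-\Pi|\le\|U'\|_2\sup_{s\le\tau_{j_*}}D(s)^{1/2}.
\]
By (\ref{zU}) and the upper bound on $D$, both right sides are at most
$C\tau_0^{1/6}\ln^{1/2}(1/\tau_0)$. Together with (\ref{flux}) this shows
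that, for small $\tau_0$,
\be
\sum_{j=1}^{j_*}\big[J(2\tau_j)-J(\tau_j)\big]
=J(\tau_0)-J(\tau_{j_*})\ge\epsilon_0/2 .
\label{sum}
\ee
On the other hand, stationarity gives the identity
\be
J(2\tau)-J(\tau)=
\frac{\bra[z(\tau)-2z(0)+z(-\tau)]\cdot[v(\tau)-v(-\tau)]\ket}{4\tau}.
\label{step}
\ee
The increment of $z$ is bounded both by $|z(\tau)|+|z(0)|$ and by the sum of
the increments of $v$ and $U$. Hence
\[
|z(\tau)-z(0)|\le|v(\tau)-v(0)|
+\big[(|z(\tau)|+|z(0)|)\,|U(\tau)-U(0)|\big]^{1/2}.
\]
The mean square of the last term is at most
$2\tau\|z\|_3\|U'\|_{3/2}\le C\tau$, where $\ell$ has cancelled. Thus
(\ref{step}) is at most $D(\tau)/\tau+C[D(\tau)/\tau]^{1/2}$ in modulus. By
(\ref{sum}), $D(\tau_j)/\tau_j\ge c/j_*^2$ for some $1\le j\le j_*$, and the
proof of (V) is complete.

Let us compare these results with the earlier formula and with data. The
spectrum used in \cite{AA} is
$f(\alpha)=1+(1-q)^{-1}\log_2[1-(\alpha-\alpha_0)^2/(\Delta\alpha)^2]$, with
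$\zeta_p=\min_\alpha[\alpha p/3+1-f(\alpha)]$. Here $h_p=\alpha/3$ and
$\zeta_p-ph_p=1-f(\alpha)$ at the minimizing $\alpha$. If these exponents
satisfy (\ref{S}) on $I$, then at the levels $A=\rRe^{\lambda_p}$ the bound
(\ref{LD}) becomes
\begin{gather}
\Pr(|a|>A)\le C\Big[1-\frac{(\alpha(A)-\alpha_0)^2}{(\Delta\alpha)^2}
\Big]^{n(A)/(1-q)},\label{Tsallis}\\
n(A)=\frac13\log_2(\rRe^2A),\qquad
\alpha(A)=\frac{3\ln(\rRe/A)}{\ln(\rRe^2A)} .\nonumber
\end{gather}
It is exact up to $\rRe^{o(1)}$ under Nelkin's scaling. The Tsallis form
survives, but the depth is no longer a constant to be fitted: it is fixed by
the equation of motion and grows with the level $A$. This is the dependence
postulated in \cite{PV,Biferale}.

\begin{table}[tbp]
\centering
\caption{Upper bounds $(p-3\zeta_p)/2$ on the exponent of $R_\lambda$ in
$\bra|a|^m\ket/(\epsilon^3/\nu)^{m/4}$, if (\ref{S}) holds with the $\zeta_p$
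tabulated in \cite{AA}.}
\label{table}
\medskip
\begin{tabular}{c|cccccc}
$p$ & 3 & 4 & 5 & 6 & 8 & 10\\ \hline
$\zeta_p$ & 1.000 & 1.272 & 1.519 & 1.741 & 2.130 & 2.455\\
$m$ & 1.333 & 1.757 & 2.173 & 2.580 & 3.377 & 4.152\\
$(p-3\zeta_p)/2$ & 0 & 0.09 & 0.22 & 0.39 & 0.81 & 1.32
\end{tabular}
\end{table}

For $\epsilon$ of order one and the Taylor microscale Reynolds number
$R_\lambda\propto\rRe^{1/2}$, (III) bounds the $m$th moment in Kolmogorov
units by $CR_\lambda^{(p-3\zeta)/2}\ln R_\lambda$. Values of this exponent
are listed in Table~\ref{table}. For the variance, H\"older interpolation
between $p=4$ and $p=5$ gives $p+\zeta=6$ at $p=4.584$, and the exponent
$0.17$. The simulations \cite{BS} report growth as $R_\lambda^{0.25}$. An
excess of this kind, if asymptotic, cannot be explained by the nonlocality of
the pressure, which our bound includes. It can persist only if the full
vector increments have
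\be
\zeta_{37/8}\le11/8=1.375,
\label{test}
\ee
whereas the table gives about $1.43$. Indeed, (\ref{S}) at $p=37/8$ with
$\zeta$ slightly above $11/8$, interpolated with $(p,\zeta)=(3,0)$, would
give a pair with $p+\zeta=6$ and $(p-3\zeta)/2=2p-9<1/4$. Either the observed
growth is transient, or the vector increments, which include the more
intermittent transverse ones \cite{Buaria26}, obey (\ref{test}). Likewise,
under the hypotheses of (V), the apparent correction to $D(\tau)\propto\tau$
discussed in \cite{Falkovich} cannot be an anomalous exponent.

We have obtained from the Navier--Stokes equation the multifractal tail of
the acceleration as an upper bound, a necessary and sufficient condition for
its attainment, and the exact exponents in (\ref{43}) and (\ref{LO}). The
limits of the analysis should be kept in mind. Smoothness is assumed
throughout, and the bounds on the velocity moments and structure functions,
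as well as the dissipation anomaly, are hypotheses where they are used. The
results concern tail probabilities and moments with unspecified constants,
and they do not describe the core of the PDF. The lower bound on $D$ is
proved for some lag in each window, not for every lag. Finally, Nelkin's
scaling for $p>3$ is established only as an inequality. Simulations support
equality for the longitudinal components, but indicate a different rule for
the transverse ones \cite{Buaria26}. Should it fail for the full gradient,
(\ref{sandwich}) shows that the acceleration moments fall below the
multifractal prediction as well, and bounds the shortfall from both sides.

\end{document}
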